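\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\DG}{D_{\mathrm{GMPC}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Triangle inequalities for quantum optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Palma and Trevisan proved that their quantum Wasserstein distance obeys a triangle inequality with an additive correction, and left open the same question for the distance of Golse, Mouhot, Paul and Caglioti (GMPC). Wirth has since removed the correction for the first distance.
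Our main result is that the GMPC distance with the position and momentum cost satisfies the triangle inequality with no correction, for arbitrary states. The inequality extends to triples that include classical probability measures. This removes the error term of Golse and Paul and answers a question of Golse.
For arbitrary quadratures, we show that the GMPC distance satisfies the corrected inequality, and that the correction cannot be reduced by any constant factor.
We also extend the inequality for the De Palma--Trevisan distance to states of infinite energy and to costs of every order $p\le2$, with the optimal exponent, and we prove that the distance of order $p$ satisfies the triangle inequality for all quadratures only when $p=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Optimal transport compares two probability measures $\mu$, $\nu$ on $\mathbb{R}^n$ through their couplings, \emph{i.e.}, the probability measures $\pi$ on $\mathbb{R}^n\times\mathbb{R}^n$ with marginals $\mu$ and $\nu$. The Wasserstein distance is defined by
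\begin{equation}
W(\mu,\nu)^2=\inf_\pi\int|y-x|^2\,\dd\pi(x,y)\,.
\end{equation}
Its triangle inequality rests on the gluing lemma \cite{villani}: two couplings that share a marginal are marginals of one measure on the triple product. Quantum states have no such property, since a system that is highly entangled with a second one cannot be highly entangled with a third. For this reason the triangle inequality has been a recurring difficulty for the quantum distances defined by couplings, and it is false for several of them \cite{miller,gao}.

\subsection{Our contribution}
We study two such distances. Both depend on a list of observables, called quadratures. The distance $\DG$ of Golse, Mouhot, Paul and Caglioti \cite{gmp,cgp} takes as couplings the states of $\cH\otimes\cH$. It was introduced for mean-field and semiclassical limits, with the positions and momenta of $m$ modes as quadratures. The distance $D$ of De Palma and Trevisan \cite{dpt} takes the states of $\cH\otimes\cH^*$, which correspond to quantum channels. The main theorem of \cite{dpt} states that, for states of finite energy,
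\begin{equation}\label{eq:old}
D(\rho_A,\rho_C)\le D(\rho_A,\rho_B)+D(\rho_B,\rho_B)+D(\rho_B,\rho_C)\,,
\end{equation}
and the authors point out that the analogue for $\DG$ was unknown.

The two distances have had different histories since then. For $D$, it was conjectured in \cite{dptnotes} that the triangle inequality holds after the self-costs are subtracted from $D^2$. Bunth, Pitrik, Titkos and Virosztek proved this when one state is pure \cite{bptv1,bptv2}, and Wirth proved it for all states with finite second moments \cite{wirth}. His theorem removes the middle term of \eqref{eq:old}. For $\DG$ with positions and momenta, Golse and Paul \cite{gp} proved the triangle inequality when the intermediate point is a pure state or a classical measure. For a general intermediate state, the best bound known to us is \cite[Theorem 25]{golse}, which in our normalization reads
\begin{equation}\label{eq:GP}
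\DG(\rho_A,\rho_C)\le\DG(\rho_A,\rho_B)+\DG(\rho_B,\rho_C)+\sqrt{m/2}\,.
\end{equation}
Whether the last term is needed is left open in \cite{golse}. Wirth's method does not decide this. It composes transport plans, but a GMPC coupling corresponds to a channel composed with a transposition, and the two transpositions cancel in a composition.

Our main result (Theorem \ref{thm:main}) is that no correction is needed:
\begin{equation}\label{eq:new}
\DG(\rho_A,\rho_C)\le\DG(\rho_A,\rho_B)+\DG(\rho_B,\rho_C)
\end{equation}
for all states of $L^2(\mathbb{R}^m)$, with no assumption on the energy. The inequality also holds when some of the states are replaced by probability measures on phase space (Theorem \ref{thm:hybrid}), which is the full question of \cite{golse}. Like Golse and Paul, we pass through the Husimi function of $\rho_B$. The new point is that the noise of the associated measurement enters both couplings through one and the same function, which cancels from their difference. This gains just enough to remove the error in \eqref{eq:GP}. The natural stronger statement, with the zero-point cost subtracted from $\DG^2$, is false (Proposition \ref{prop:zero}).

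We also determine what holds for arbitrary quadratures. There $\DG$ satisfies \eqref{eq:old}, and the coefficient of the middle term is optimal (Corollary \ref{cor:GMPC}). Thus \eqref{eq:new} is a property of the canonical commutation relations. For the costs of order $p$ introduced in \cite{bptv2}, we prove that the square root of the optimal cost satisfies the triangle inequality for every $0<p\le2$ and for all states (Theorem \ref{thm:general}). These two results build directly on Wirth's subadditivity theorem, for which we include a short proof. Finally, we show that the exponent $\frac12$ is optimal and that the distance of order $p$ violates the triangle inequality for every $p\ne2$ (Theorem \ref{thm:sharp}). For the divergences of order $p<2$, violations were already found in \cite{bptv2}.

Section \ref{sec:plans} fixes the definitions. Section \ref{sec:general} treats arbitrary quadratures, and Section \ref{sec:gauss} treats quantum Gaussian systems and contains the main theorem. Section \ref{sec:concl} lists what remains open. Appendix \ref{app} handles the unbounded operators in the main proof.

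\section{Quantum couplings and transport costs}\label{sec:plans}
\subsection{Preliminaries}
All Hilbert spaces are separable. The transpose $X^T$ of an operator $X$ on $\cH$ acts on the dual space $\cH^*$ by $\langle\phi|\mapsto\langle\phi|X$. We identify $\cH\otimes\cH^*$ with the Hilbert--Schmidt operators on $\cH$, so that $\sqrt\rho$ is a unit vector of $\cH\otimes\cH^*$ for every state $\rho$. The projector onto this vector is the canonical purification of $\rho$. For bounded self-adjoint $X$, $X'$ we write
\begin{equation}
\langle X,X'\rangle_\rho=\Tr\left[\sqrt\rho\,X\sqrt\rho\,X'\right],\qquad\|X\|_\rho^2=\langle X,X\rangle_\rho\ge0\,.
\end{equation}

It is convenient to let the quadratures vary together with the state.
\begin{defn}[system]
A system $A$ consists of a Hilbert space $\cH_A$, a state $\rho_A$ and self-adjoint operators $R^A_1,\ldots,R^A_N$ on $\cH_A$, possibly unbounded. The transposed system $A^T$ consists of $\cH_A^*$, $\rho_A^T$ and the operators $(R_i^A)^T$.
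\end{defn}
When the space and the quadratures are fixed, we identify a system with its state. This loses no generality: finitely many systems are states of $\cH_A\oplus\cH_B\oplus\cdots$ with the common quadratures $R_i^A\oplus R_i^B\oplus\cdots$. The distances below are unaffected, because a coupling is supported on the tensor product of the supports of its marginals.

\subsection{Quantum transport}
\begin{defn}[couplings and costs \cite{dpt,bptv2}]
The set $\cC(A,B)$ consists of the states $\Pi$ of $\cH_B\otimes\cH_A^*$ with marginals $\rho_B$ and $\rho_A^T$. Let $\pi_i$ be the joint law of the outcomes $x$ of $(R_i^A)^T$ and $y$ of $R_i^B$ in the state $\Pi$. For $p>0$ we set
\begin{equation}
\cost_p(\Pi)=\sum_{i=1}^N\int|y-x|^p\,\dd\pi_i(x,y)\,,\qquad T_p(A,B)=\inf_{\Pi\in\cC(A,B)}\cost_p(\Pi)\,,
\end{equation}
with values in $[0,\infty]$. The distance of order $p$ is $D_p=T_p^{\min\{1,1/p\}}$, and $D=D_2$.
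\end{defn}
\begin{defn}[GMPC distance \cite{gmp}]
We set $\DG(A,B)=D(A^T,B)$. The couplings in this infimum are the states of $\cH_B\otimes\cH_A$ with marginals $\rho_B$ and $\rho_A$.
\end{defn}
Transposing a coupling, and then exchanging its factors, gives
\begin{equation}\label{eq:sym}
T_p(A,B)=T_p(A^T,B^T)=T_p(B,A)\,.
\end{equation}
In particular $\DG$ is symmetric. We use the following two results of \cite{dpt}.
\begin{prop}[{\cite[Proposition 2 and Theorem 1]{dpt}}]\label{prop:dpt}
Let $\Pi\in\cC(A,B)$, and let $X$, $Y$ be bounded self-adjoint operators on $\cH_A$, $\cH_B$.
\begin{enumerate}
\item There is a quantum channel $\Phi$, depending only on $\Pi$, such that $\Phi(\rho_A)=\rho_B$ and $\Tr[\Pi\,(Y\otimes X^T)]=\langle\Phi^\dag(Y),X\rangle_{\rho_A}$.
\item The quadratic form
\begin{equation}
k_\Pi(X,Y)=\|X\|_{\rho_A}^2+\|Y\|_{\rho_B}^2-2\Tr\left[\Pi\,(Y\otimes X^T)\right]
\end{equation}
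is nonnegative.
\end{enumerate}
\end{prop}
In (1) we have extended the channel of \cite{dpt} arbitrarily outside the support of $\rho_A$. Statement (2) is \cite[Theorem 1]{dpt} for the single quadrature $X\oplus Y$.

\section{The triangle inequality for arbitrary quadratures}\label{sec:general}
The next lemma is due to Wirth \cite{wirth}, who derived it from an integral representation of $k_\Pi$. The proof below uses only Proposition \ref{prop:dpt}.
\begin{lem}[composition]\label{lem:comp}
For any $\Pi_1\in\cC(A,B)$ and $\Pi_2\in\cC(B,C)$ there is $\Pi_3\in\cC(A,C)$ such that, for all bounded self-adjoint $X$, $Y$, $Z$,
\begin{equation}
\sqrt{k_{\Pi_3}(X,Z)}\le\sqrt{k_{\Pi_1}(X,Y)}+\sqrt{k_{\Pi_2}(Y,Z)}\,.
\end{equation}
\begin{proof}
Let $\Phi$ be the channel of $\Pi_2$, and let $\Pi_3=(\Phi\otimes\mathrm{id})(\Pi_1)$. Put $V=\Phi^\dag(Z)$ and
$g=\|Z\|_{\rho_C}^2-\|V\|_{\rho_B}^2=k_{\Pi_2}(V,Z)\ge0$. Then
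\begin{equation}
k_{\Pi_2}(Y,Z)=\|V-Y\|_{\rho_B}^2+g\,,\qquad k_{\Pi_3}(X,Z)=k_{\Pi_1}(X,V)+g\,.
\end{equation}
Since $\sqrt{k_{\Pi_1}}$ is a seminorm on pairs,
$\sqrt{k_{\Pi_1}(X,V)}\le\sqrt{k_{\Pi_1}(X,Y)}+\|V-Y\|_{\rho_B}$.
We conclude with the triangle inequality in $\mathbb{R}^2$.
\end{proof}
\end{lem}

\begin{thm}[orders $p\le2$]\label{thm:general}
Let $0<p\le2$. For any three systems,
\begin{equation}\label{eq:general}
\sqrt{T_p(A,C)}\le\sqrt{T_p(A,B)}+\sqrt{T_p(B,C)}\,.
\end{equation}
In particular, $D$ satisfies the triangle inequality on all states. If the right-hand side of \eqref{eq:general} is finite, then so are the three self-costs, the quantity
\begin{equation}
\delta_p(A,B)=\sqrt{T_p(A,B)-\tfrac12T_p(A,A)-\tfrac12T_p(B,B)}
\end{equation}
is real for each pair, and $\delta_p(A,C)\le\delta_p(A,B)+\delta_p(B,C)$.
\begin{proof}
There are measures $\nu_n$, carried by bounded real functions $f$ on $\mathbb{R}$, such that
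\begin{equation}\label{eq:schoenberg}
\int\left(f(y)-f(x)\right)^2\dd\nu_n(f)\ \uparrow\ |y-x|^p\qquad(n\to\infty)\,.
\end{equation}
For $p=2$, take the point mass at $f(x)=\max\{-n,\min\{x,n\}\}$. For $p<2$, take for every $n$ the measure on the functions $\cos tx$ and $\sin tx$ given by Schoenberg's formula \cite{schoenberg}
\begin{equation}
|y-x|^p=\gamma_p\int_0^\infty\left|\mathrm{e}^{\mathrm{i}ty}-\mathrm{e}^{\mathrm{i}tx}\right|^2t^{-1-p}\,\dd t\,,\qquad\gamma_p>0\,.
\end{equation}
Let $\cost^{(n)}$ be the cost defined by the left-hand side of \eqref{eq:schoenberg}. By monotone convergence it increases to $\cost_p$.

Let $\Pi_A\in\cC(A,A)$ be the canonical purification of $\rho_A$. For $\Pi\in\cC(A,B)$, expanding the squares gives
\begin{align}
\Tr\left[\Pi\left(Y\otimes\I-\I\otimes X^T\right)^2\right]=k_\Pi(X,Y)&+\tfrac12\Tr\left[\Pi_A\left(X\otimes\I-\I\otimes X^T\right)^2\right]\nonumber\\
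&+\tfrac12\Tr\left[\Pi_B\left(Y\otimes\I-\I\otimes Y^T\right)^2\right].
\end{align}
All the terms are nonnegative. We take $X=f(R_i^A)$ and $Y=f(R_i^B)$, integrate against $\nu_n$ and sum over $i$:
\begin{equation}\label{eq:split}
\cost^{(n)}(\Pi)=K^{(n)}(\Pi)+\tfrac12\cost^{(n)}(\Pi_A)+\tfrac12\cost^{(n)}(\Pi_B)\,,
\end{equation}
where $K^{(n)}(\Pi)=\sum_i\int k_\Pi(f(R_i^A),f(R_i^B))\,\dd\nu_n(f)$. With $s_A=\frac12\cost_p(\Pi_A)$, it follows that $T_p(A,B)\ge s_A+s_B$, and hence $T_p(A,A)=2s_A$.

We may assume that $T_p(A,B)$ and $T_p(B,C)$ are finite. Then $s_A$, $s_B$, $s_C$ are finite, and \eqref{eq:split} shows that $K^{(n)}(\Pi)\to\cost_p(\Pi)-s_A-s_B$, and likewise for the other pairs. Lemma \ref{lem:comp} and Minkowski's inequality give
\begin{equation}
\sqrt{K^{(n)}(\Pi_3)}\le\sqrt{K^{(n)}(\Pi_1)}+\sqrt{K^{(n)}(\Pi_2)}\,.
\end{equation}
Letting $n\to\infty$ and minimizing over $\Pi_1$ and $\Pi_2$ proves the claim for $\delta_p$. Finally, the triangle inequality in $\mathbb{R}^3$ gives
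\begin{equation}
\sqrt{\delta_p(A,C)^2+s_A+s_C}\le\sqrt{\delta_p(A,B)^2+s_A}+\sqrt{\delta_p(B,C)^2+s_C}\,,
\end{equation}
which implies \eqref{eq:general}.
\end{proof}
\end{thm}

We can now settle \eqref{eq:old} for the GMPC distance.
\begin{cor}[modified triangle inequality for $\DG$]\label{cor:GMPC}
For any three systems,
\begin{equation}\label{eq:modG}
\DG(A,C)\le\DG(A,B)+\DG(B,B)+\DG(B,C)\,.
\end{equation}
The middle term cannot be multiplied by any constant smaller than $1$.
\begin{proof}
Theorem \ref{thm:general} gives $D(A^T,C)\le D(A^T,B)+D(B,B^T)+D(B^T,C)$, which is \eqref{eq:modG}.

Now let $A=C$ be the maximally mixed qubit with the three Pauli matrices as quadratures, and let $B=A^T$. The state commutes with the quadratures, so $D(A,A)=0$. By \eqref{eq:sym}, $\DG(A,B)=\DG(B,C)=0$ and $\DG(B,B)=\DG(A,C)$. The cost operator for $\DG(A,C)$ is $\sum_i(\sigma_i\otimes\I-\I\otimes\sigma_i)^2=8\,\I-4F\ge4\,\I$, where $F$ is the swap. Hence \eqref{eq:modG} is an equality with a nonzero middle term.
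\end{proof}
\end{cor}

\begin{thm}[optimality]\label{thm:sharp}
Suppose that $p\le2$ and $\alpha>\frac12$, or that $p>2$ and $\alpha\ge\frac1p$. Then $T_p^\alpha$ violates the triangle inequality for some pair of quadratures on $\mathbb{C}^6$. Consequently, $D_p$ satisfies the triangle inequality for all quadratures if and only if $p=2$.
\begin{proof}
We construct three qubit systems and take their direct sum. Fix $|r|<1$ and $L>0$. For $|\phi|<\frac\pi2$ and $\lambda\in\mathbb{R}$, let $S(\phi,\lambda)$ be the system with
\begin{equation}
\rho=\tfrac12\left(\I+r\sigma_z\right),\qquad R_1=\lambda\,\I+\tfrac12\left(\cos\phi\,\sigma_x+\sin\phi\,\sigma_z\right),\qquad R_2=L\,\sigma_z\,.
\end{equation}
Consider a coupling of $S(\phi,\lambda)$ and $S(\phi',\lambda+b)$. The outcomes of $R_1$ differ by $b+\omega$ with $\omega\in\{0,\pm1\}$, so $R_1$ contributes
\begin{equation}\label{eq:R1}
|b|^p+\frac{|b+1|^p-|b-1|^p}{2}\,\mathbb{E}\omega+\frac{|b+1|^p+|b-1|^p-2|b|^p}{2}\,\mathbb{E}\omega^2
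\end{equation}
to the cost. The marginals fix
\begin{equation}\label{eq:m1}
\mathbb{E}\omega=\tfrac r2\left(\sin\phi'-\sin\phi\right).
\end{equation}
The coefficient of $\mathbb{E}\omega^2$ is positive if $b=0$ or $p>1$, the only cases that we use.

By compactness, as $L\to\infty$ the optimal cost converges to the minimum of \eqref{eq:R1} over the couplings for which $R_2$ contributes nothing. These are supported on the span of $|0\rangle\otimes\langle0|$ and $|1\rangle\otimes\langle1|$, with diagonal entries $\frac{1\pm r}2$. In such a coupling, $\sigma_z\otimes\sigma_z^T$ has mean $1$, both $\sigma_x\otimes\sigma_z^T$ and $\sigma_z\otimes\sigma_x^T$ have mean $0$, and $\sigma_x\otimes\sigma_x^T$ has mean at most $\sqrt{1-r^2}$, with equality for the canonical purification. So the limit of $T_p$ is \eqref{eq:R1} with \eqref{eq:m1} and
\begin{equation}\label{eq:m2}
\mathbb{E}\omega^2=\tfrac12\left(1-\sin\phi\sin\phi'-\sqrt{1-r^2}\cos\phi\cos\phi'\right).
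\end{equation}
It suffices to find a strict violation for these limits.

Let $p\le2$. For $r=b=0$ the limit is $\sin^2\frac{\phi'-\phi}2$. The systems $S(-\epsilon,0)$, $S(0,0)$, $S(\epsilon,0)$ give a violation, because $\sin^{2\alpha}\epsilon>2\sin^{2\alpha}\frac\epsilon2$ for $\alpha>\frac12$ and small $\epsilon>0$.

Let $p>2$. It is enough to treat $\alpha=\frac1p$, since a violation persists under taking a larger power. Take $r=\epsilon h$ and the systems $S(-\epsilon\lambda,-\lambda)$, $S(0,0)$, $S(\epsilon\lambda,\lambda)$, with $\lambda>1$. Each pair has $b\in\{\lambda,2\lambda\}$ and $\phi'-\phi=\epsilon b$. By \eqref{eq:m1} and \eqref{eq:m2}, as $\epsilon\to0$,
\begin{equation}
\mathbb{E}\omega=\tfrac12\,\epsilon^2hb+O(\epsilon^4)\,,\qquad\mathbb{E}\omega^2=\tfrac14\,\epsilon^2\left(b^2+h^2\right)+O(\epsilon^4)\,.
\end{equation}
Hence the limit of $T_p^{1/p}$ equals $b+\frac18\epsilon^2\,\Gamma(b)+O(\epsilon^4)$, where
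\begin{align}
\Gamma(b)&=\frac{2hb\left((b+1)^p-(b-1)^p\right)+\left(b^2+h^2\right)\left((b+1)^p+(b-1)^p-2b^p\right)}{p\,b^{p-1}}\nonumber\\
&=(4h+p-1)\,b+\frac{p-1}{b}\left(h^2+\frac{2(p-2)}{3}\,h+\frac{(p-2)(p-3)}{12}\right)+O(b^{-3})
\end{align}
as $b\to\infty$. For $h=-\frac{p-2}3$ the last bracket equals $-\frac{(p-2)(p+1)}{36}$, so
\begin{equation}
\Gamma(2\lambda)-2\,\Gamma(\lambda)=\frac{(p^2-1)(p-2)}{24\,\lambda}+O(\lambda^{-3})\,.
\end{equation}
We choose $\lambda$ large enough for this to be positive, then $\epsilon$ small, and then $L$ large.
\end{proof}
\end{thm}

\begin{rem}
For $2<p<3$ the choice $h=0$ also makes the bracket negative. Thus for every $p<3$ with $p\neq2$ there is a violation with $r=0$. The self-costs then vanish, so even \eqref{eq:old} fails for $D_p$.
\end{rem}

\section{The GMPC distance for quantum Gaussian systems}\label{sec:gauss}
\subsection{Quantum Gaussian systems}
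From now on $\cH=L^2(\mathbb{R}^m)$, and the $2m$ quadratures are $Q_j/\sqrt2$ and $P_j/\sqrt2$, where $[Q_j,P_k]=\mathrm{i}\,\delta_{jk}$. This is the normalization of \cite{dpt} for Gaussian systems. The quantity studied in \cite{gp,golse} is $\sqrt{2\hbar}\,\DG$ after a rescaling of the coordinates. We denote the ladder operators $(Q_j+\mathrm{i}P_j)/\sqrt2$ of three copies $\cH_A$, $\cH_B$, $\cH_C$ of $\cH$ by $a_j$, $b_j$, $c_j$.

The operators $e_j=(a_j-b_j)/\sqrt2$ are again ladder operators, and the GMPC cost operator on $\cH_A\otimes\cH_B$ is $\sum_j(2e_j^\dag e_j+1)$. Therefore, if $\psi\in\cH_A\otimes\cH_B\otimes\mathcal{K}$ purifies a coupling $\Pi$,
\begin{equation}\label{eq:cost}
\cost_2(\Pi)=m+\sum_{j=1}^m\left\|(a_j-b_j)\psi\right\|^2.
\end{equation}
Here $a_j-b_j$ stands for the closed operator $\sqrt2\,e_j$, and the cost is infinite unless $\psi$ lies in the domain of every $e_j$. We call the term $m$ the zero-point cost.

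The coherent states $|z\rangle$ of $\cH_B$, with $z\in\mathbb{C}^m$, satisfy \cite{serafini}
\begin{equation}\label{eq:coh}
b_j|z\rangle=z_j|z\rangle\,,\qquad\int_{\mathbb{C}^m}|z\rangle\langle z|\,\frac{\dd z}{\pi^m}=\I\,.
\end{equation}
They define the heterodyne measurement, whose outcome in the state $\rho_B$ has the Husimi distribution
\begin{equation}
\dd\mu(z)=q(z)\,\frac{\dd z}{\pi^m}\,,\qquad q(z)=\langle z|\rho_B|z\rangle\,.
\end{equation}
We write $\langle z|b_j$ for the bounded functional given by the vector $b_j^\dag|z\rangle$.

\begin{lem}[heterodyne measurement]\label{lem:het}
Let $\psi$ purify a coupling $\Pi$ of finite cost, and let $\psi(z)=\langle z|\psi\in\cH_A\otimes\mathcal{K}$, with $\langle z|$ acting on $\cH_B$. Then $\psi(z)$ lies in the domain of every $a_j$, and
\begin{align}
&a_j\psi(z)=\langle z|\left((a_j-b_j)\psi\right)+\left(\langle z|b_j\right)\psi\,,\label{eq:het1}\\
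&\sum_{j=1}^m\int_{\mathbb{C}^m}\left\|(a_j-z_j)\psi(z)\right\|^2\frac{\dd z}{\pi^m}=\cost_2(\Pi)\,.\label{eq:het2}
\end{align}
\begin{proof}
See Appendix \ref{app}.
\end{proof}
\end{lem}

\subsection{The triangle inequality}
We need one elementary inequality.
\begin{lem}\label{lem:uv}
Let $u$, $v$ be vectors of a Hilbert space with $\|u\|\le d_1$ and $\|v\|\le d_2$, where $d_1,d_2>0$. Then
\begin{equation}
-\operatorname{Re}\langle u,v\rangle\le\frac{d_1d_2}{d_1+d_2}\,\|u-v\|\,.
\end{equation}
\begin{proof}
Let $t=-\operatorname{Re}\langle u,v\rangle$, which we may assume to be positive. The Cauchy--Schwarz inequality gives $\|u\|\ge t/d_2$, $\|v\|\ge t/d_1$ and $t\le d_1d_2$. Hence
\begin{equation}
\|u-v\|^2=\|u\|^2+\|v\|^2+2t\ge\frac{t^2}{d_2^2}+\frac{t^2}{d_1^2}+\frac{2t^2}{d_1d_2}=t^2\left(\frac{d_1+d_2}{d_1d_2}\right)^2.\qedhere
\end{equation}
\end{proof}
\end{lem}

\begin{thm}[triangle inequality for $\DG$]\label{thm:main}
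For any states $\rho_A$, $\rho_B$, $\rho_C$ of $L^2(\mathbb{R}^m)$,
\begin{equation}
\DG(\rho_A,\rho_C)\le\DG(\rho_A,\rho_B)+\DG(\rho_B,\rho_C)\,.
\end{equation}
More precisely, if $d_1=\DG(\rho_A,\rho_B)$ and $d_2=\DG(\rho_B,\rho_C)$ are finite, then
\begin{equation}\label{eq:main}
\DG(\rho_A,\rho_C)^2\le m+d_1^2+d_2^2+2d_1d_2\,\frac{\sqrt{d_1^2-m}+\sqrt{d_2^2-m}}{d_1+d_2}<(d_1+d_2)^2\,.
\end{equation}
\begin{proof}
Let $\Pi_1$ be a GMPC coupling of $\rho_A$ and $\rho_B$, and let $\Pi_2$ be one of $\rho_C$ and $\rho_B$, both of finite cost. The middle expression in \eqref{eq:main} is continuous in $d_1,d_2\ge\sqrt m$. It is therefore enough to prove \eqref{eq:main} with $d_i^2=\cost_2(\Pi_i)$. Let $\psi_1$, $\psi_2$ purify $\Pi_1$, $\Pi_2$, and put $n_i=\sqrt{d_i^2-m}$.

\emph{The glued coupling.}
Since both couplings have the marginal $\rho_B$, we have $\|\psi_1(z)\|^2=\|\psi_2(z)\|^2=q(z)$. Where $q(z)>0$, let $\hat\psi_i(z)=\psi_i(z)/\sqrt{q(z)}$, and let $\rho_{A|z}$ and $\rho_{C|z}$ be the marginals of $\hat\psi_1(z)$ on $\cH_A$ and of $\hat\psi_2(z)$ on $\cH_C$. By \eqref{eq:coh},
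\begin{equation}
\Pi_3=\int\rho_{A|z}\otimes\rho_{C|z}\,\dd\mu(z)
\end{equation}
is a GMPC coupling of $\rho_A$ and $\rho_C$. Define the $\mathbb{C}^m$-valued functions
\begin{equation}
u_j(z)=\left\langle\hat\psi_1(z),(a_j-z_j)\hat\psi_1(z)\right\rangle,\qquad v_j(z)=\left\langle\hat\psi_2(z),(c_j-z_j)\hat\psi_2(z)\right\rangle.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:het2}, their norms in $L^2(\mu;\mathbb{C}^m)$ satisfy
\begin{equation}\label{eq:uv1}
\|u\|\le d_1\,,\qquad\|v\|\le d_2\,.
\end{equation}
We apply \eqref{eq:cost} to $\hat\psi_1(z)\otimes\hat\psi_2(z)$ and write $a_j-c_j=(a_j-z_j)-(c_j-z_j)$. The cost of $\rho_{A|z}\otimes\rho_{C|z}$ is then
\begin{equation}
m+\sum_{j=1}^m\left(\left\|(a_j-z_j)\hat\psi_1(z)\right\|^2+\left\|(c_j-z_j)\hat\psi_2(z)\right\|^2-2\operatorname{Re}\overline{u_j(z)}\,v_j(z)\right).
\end{equation}
Integrating against $\mu$ and using \eqref{eq:het2}, we obtain
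\begin{equation}\label{eq:glued}
\cost_2(\Pi_3)=m+d_1^2+d_2^2-2\operatorname{Re}\langle u,v\rangle\,.
\end{equation}

\emph{Cancellation of the noise.}
The bounds \eqref{eq:uv1} alone would leave an excess $m$ in \eqref{eq:glued}. We show that $u$ and $v$ are close to a common function. Let
\begin{equation}
w_j(z)=\frac{\langle z|b_j\,\rho_B|z\rangle}{q(z)}-z_j\,,
\end{equation}
which depends only on $\rho_B$. Since $\langle\psi_1(z),(\langle z|b_j)\psi_1\rangle=\langle z|b_j\,\rho_B|z\rangle$, the scalar product of \eqref{eq:het1} with $\psi_1(z)$ gives
\begin{equation}
u_j(z)-w_j(z)=\frac{\left\langle\psi_1(z),\,\langle z|\left((a_j-b_j)\psi_1\right)\right\rangle}{q(z)}\,.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:coh} and \eqref{eq:cost},
\begin{equation}
\|u-w\|^2\le\sum_{j=1}^m\int\left\|\langle z|\left((a_j-b_j)\psi_1\right)\right\|^2\frac{\dd z}{\pi^m}=\sum_{j=1}^m\left\|(a_j-b_j)\psi_1\right\|^2=n_1^2\,.
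\end{equation}
The same argument gives $\|v-w\|\le n_2$ with the same $w$. Therefore
\begin{equation}\label{eq:uv2}
\|u-v\|\le n_1+n_2\,.
\end{equation}

\emph{Conclusion.}
Lemma \ref{lem:uv}, together with \eqref{eq:uv1}, \eqref{eq:uv2} and \eqref{eq:glued}, proves the first inequality in \eqref{eq:main}. For the second, $n_i<d_i-\frac{m}{2d_i}$ gives
\begin{equation}
2d_1d_2\,\frac{n_1+n_2}{d_1+d_2}<2d_1d_2\left(1-\frac{m}{2d_1d_2}\right)=2d_1d_2-m\,.\qedhere
\end{equation}
\end{proof}
\end{thm}

\begin{rem}
The inequality is asymptotically tight. For the coherent states $|{-z}\rangle$, $|0\rangle$, $|z\rangle$, its two sides are $\sqrt{4|z|^2+m}$ and $2\sqrt{|z|^2+m}$, whose difference vanishes as $|z|\to\infty$.
\end{rem}
\begin{rem}
If the cost of mode $j$ is multiplied by $\omega_j>0$, the proof holds with weighted sums over $j$ and with $\sum_j\omega_j$ in place of $m$. By Williamson's theorem \cite{serafini}, the triangle inequality thus holds for the cost given by any positive definite quadratic form on phase space.
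\end{rem}

\subsection{Classical and quantum states together}
Golse and Paul extend the GMPC distance to Borel probability measures on $\mathbb{C}^m$ \cite{gp,golse}. Between two measures it is $W$. A coupling of a measure $\nu$ and a state $\rho$ is a measurable family of states $\rho_z$ with $\int\rho_z\,\dd\nu(z)=\rho$. The squared distance between $\nu$ and $\rho$ is the infimum of
\begin{equation}
\int\sum_{i=1}^{2m}\Tr\left[\rho_z\left(R_i-r_i(z)\right)^2\right]\dd\nu(z)\,,
\end{equation}
where $r_i(z)$ is $\operatorname{Re}z_j$ for $R_i=Q_j/\sqrt2$ and $\operatorname{Im}z_j$ for $R_i=P_j/\sqrt2$. We denote the resulting symmetric function by $\mathfrak{d}$. The case of a classical intermediate point in the next theorem is due to \cite{gp}.

\begin{thm}[classical and quantum states]\label{thm:hybrid}
Let each of $A$, $B$, $C$ be a state of $L^2(\mathbb{R}^m)$ or a probability measure on $\mathbb{C}^m$. Then $\mathfrak{d}(A,C)\le\mathfrak{d}(A,B)+\mathfrak{d}(B,C)$.
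\begin{proof}
By Theorem \ref{thm:main} and symmetry, we may assume that $B$ or $C$ is a measure.

Suppose first that all the measures involved are purely atomic. We represent $\sum_kp_k\delta_{z_k}$ by the system on $\ell^2$ with state $\operatorname{diag}(p_k)$ and quadratures $\operatorname{diag}(r_i(z_k))$. This system is isomorphic to its transpose. Dephasing a coupling in the basis of $\ell^2$ changes neither its marginals nor its cost. Hence $\mathfrak{d}(X,Y)=D(X^T,Y)$ for each pair $X$, $Y$ among $A$, $B$, $C$. Since $B$ or $C$ is isomorphic to its transpose, \eqref{eq:sym} gives $D(B,C)=D(B^T,C)$. By Theorem \ref{thm:general},
\begin{equation}
\mathfrak{d}(A,C)=D(A^T,C)\le D(A^T,B)+D(B,C)=\mathfrak{d}(A,B)+\mathfrak{d}(B,C)\,.
\end{equation}

In general, partition $\mathbb{C}^m$ into countably many cells of diameter at most $\epsilon$, and let $\nu_\epsilon$ concentrate the mass that $\nu$ gives to each cell at one point of that cell. Averaging over the cells turns a coupling of $\nu$ into one of $\nu_\epsilon$. Conversely, a coupling of $\nu_\epsilon$ gives one of $\nu$ that is constant on the cells. By Minkowski's inequality, both operations change the square root of the cost by at most $\epsilon$. So replacing $\nu$ by $\nu_\epsilon$ changes $\mathfrak{d}$ by at most $\epsilon$, and we let $\epsilon\to0$.
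\end{proof}
\end{thm}

\subsection{The zero-point cost cannot be subtracted}
Theorem \ref{thm:general} remains true for $D$ after the self-costs are subtracted. One might hope for a similar strengthening of Theorem \ref{thm:main}, with either the zero-point cost or the self-costs subtracted. Both versions are false.
\begin{prop}\label{prop:zero}
Let $m=1$ and $\Delta=\sqrt{\DG^2-1}$. There is no constant $K$ such that $\Delta(\rho,\rho)\le K\left(\Delta(\rho,\sigma)+\Delta(\sigma,\rho)\right)$ for all states. Moreover, $\DG(\rho,\sigma)^2-\frac12\DG(\rho,\rho)^2-\frac12\DG(\sigma,\sigma)^2$ can be negative.
\begin{proof}
Let $0<x<\frac12$ and $s=\frac12+x$. In the Fock basis, take
\begin{equation}
\rho=(1-s)|0\rangle\langle0|+s|1\rangle\langle1|\,,\qquad\sigma=s|0\rangle\langle0|+(1-s)|1\rangle\langle1|\,.
\end{equation}
The vector $\sqrt s\,|10\rangle+\sqrt{1-s}\,|01\rangle$ couples $\rho$ and $\sigma$, so \eqref{eq:cost} gives $\Delta(\rho,\sigma)\le\sqrt s-\sqrt{1-s}\le2x$.

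Any coupling $\Pi$ of $\rho$ with itself is supported on the span of $|00\rangle$, $|01\rangle$, $|10\rangle$, $|11\rangle$, and has $\langle11|\Pi|11\rangle\ge2s-1=2x$. The operator $a-b$ sends $|11\rangle$ to $|01\rangle-|10\rangle$, and the other three vectors to multiples of $|00\rangle$. Hence $\Delta(\rho,\rho)^2\ge4x$. Letting $x\to0$ proves the first claim. The quantity in the second claim is at most $4x^2-2x<0$.
\end{proof}
\end{prop}

\section{Conclusions and perspectives}\label{sec:concl}
The correction term in \eqref{eq:old} is unnecessary for both quantum Wasserstein distances in the settings for which they were introduced: for $D$ with arbitrary quadratures, and for $\DG$ with positions and momenta. Neither statement needs an energy bound. The first does not extend to $D_p$ for any $p\neq2$, and the second does not extend to arbitrary quadratures.

We have not determined the largest $\kappa$ for which $\sqrt{\DG^2-\kappa m}$ satisfies the triangle inequality. Theorem \ref{thm:main} and Proposition \ref{prop:zero} show only that $0\le\kappa<1$. For $p>2$, we have not decided whether a power of $T_p$ below $\frac1p$ satisfies the triangle inequality, nor whether \eqref{eq:old} holds for $D_p$ when $p\ge3$. It would also be interesting to know whether spin coherent states give an analogue of Theorem \ref{thm:main} for angular momenta.

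\appendix
\section{Proof of Lemma \ref{lem:het}}\label{app}
Let $E_k$ be the projector onto the vectors with at most $k$ photons in $\cH_A\otimes\cH_B$. For $\chi$ in the range of some $E_k$, the identity \eqref{eq:het1} is immediate. By \eqref{eq:coh}, the integrals of $z_j|z\rangle\langle z|$ and $|z_j|^2|z\rangle\langle z|$ against $\dd z/\pi^m$ are $b_j$ and $b_jb_j^\dag$. Therefore
\begin{align}\label{eq:core}
\int\left\|(a_j-z_j)\chi(z)\right\|^2\frac{\dd z}{\pi^m}&=\left\langle\chi,\left(a_j^\dag a_j-a_j^\dag b_j-b_j^\dag a_j+b_jb_j^\dag\right)\chi\right\rangle\nonumber\\
&=\left\|(a_j-b_j)\chi\right\|^2+\|\chi\|^2\,.
\end{align}

Now let $\psi$ have finite cost, and put $\chi_k=E_k\psi$. The total photon number commutes with each $e_j^\dag e_j$, so $\chi_k\to\psi$ and $(a_j-b_j)\chi_k\to(a_j-b_j)\psi$. For fixed $z$, the functionals $\langle z|$ and $\langle z|b_j$ are bounded. Hence $\chi_k(z)\to\psi(z)$, and $a_j\chi_k(z)$ converges to the right-hand side of \eqref{eq:het1}. Since $a_j$ is closed, $\psi(z)$ lies in its domain and \eqref{eq:het1} holds.

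Applying \eqref{eq:core} to $\chi_k-\chi_l$ shows that the functions $z\mapsto(a_j-z_j)\chi_k(z)$ form a Cauchy sequence in $L^2(\dd z;\cH_A\otimes\mathcal{K})$. Their limit must be the pointwise limit $(a_j-z_j)\psi(z)$, so \eqref{eq:core} holds for $\psi$. Summing over $j$ and using \eqref{eq:cost} gives \eqref{eq:het2}.\qed

\end{document}
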